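\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\ut{\mathrm u}
\newcommand\st{\mathrm s}
\newcommand\sca[2]{\langle#1,#2\rangle}
\newcommand\wt{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The sharp range of the Poincar\'e--Melnikov approximation\\
for whiskered tori with three or more fast frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pendulum coupled to $\ell$ rotators with fast frequencies $\omega/\sqrt\eps$ through an analytic perturbation of size $\mu=\eps^r$. For $\ell=3$ and a cubic vector $\omega$ of complex type, Delshams, Gonchenko and Guti\'errez determined the order of the exponentially small splitting of separatrices when $r>3$. We prove that their estimate holds for all $r>1/6$, and that $1/6$ cannot be lowered. More generally, let $\ell\ge3$ and let the components of $\omega$ form a basis of any real number field. We show that the Melnikov function approximates the splitting function, with relative error tending to zero, for all $r>1/(2\ell)$, and that this exponent is optimal. The same is true for almost every $\omega$. If the mean value of the perturbation is absorbed into the pendulum, the condition becomes $r>2/\ell-1/2$, so for $\ell\ge5$ the coupling need not tend to zero. The arithmetic ingredient, deduced from Schmidt's theorem on simultaneous approximation, is that an integer vector almost parallel to a quasi-resonance, but not parallel to it, is far from resonant.

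\medskip\noindent\emph{Keywords}: splitting of separatrices, Melnikov integrals, algebraic frequency vectors, Hamilton--Jacobi equation

\medskip\noindent\emph{AMS subject classification}: 37J40, 70H08, 11J68
\end{abstract}

\section{Introduction and setup}

\subsection{Background and state of the art}

Near a simple resonance, a nearly-integrable Hamiltonian system is modelled by a pendulum coupled to $\ell$ fast rotators. The model has whiskered tori, and the \emph{splitting} of their whiskers is the starting point of Arnold's mechanism of instability \cite{Arn}. There are two parameters: $\eps$, which makes the frequencies fast, and the size $\mu$ of the coupling. The Poincar\'e--Melnikov method gives the splitting at first order in $\mu$. That term is exponentially small in $\eps$, so for $\mu=\eps^r$ it is not clear that it dominates. One asks for which $r$ it does.

For one fast frequency the answer is known. Following the approach of Lazutkin \cite{Laz}, Baldom\'a, Fontich, Guardia and Seara \cite{BFGS} found the limiting size of the perturbation, at which the Melnikov prediction generically fails. Gulkanov \cite{Gul} has recently treated a problem with a fast forcing of this limiting size and an additional slow frequency.

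With several fast frequencies, small divisors enter the exponent, as observed by Lochak \cite{Loc} and Sim\'o \cite{Sim}. Upper bounds in any dimension are given in \cite{Sau,LMS,DGS}. For two frequencies, lower bounds were obtained for the golden ratio in \cite{DGJS,Sau,LMS,DG04,GS}, for quadratic ratios in \cite{DGG16}, and for ratios of constant type in \cite{DGG14}. The closest work to the present one is by Delshams, Gonchenko and Guti\'errez \cite[Theorem~1]{DGG}. For three frequencies generating a complex cubic field, they show that the splitting function $\M$ satisfies
\begin{equation}\label{eq:DGG}
\max|\M|\sim\frac{\mu}{\eps^{1/3}}\exp\Big\{-\frac{C_0h_1(\eps)}{\eps^{1/6}}\Big\},\qquad\mu=\eps^r,\quad r>3,
\end{equation}
where $C_0$ is a constant and $h_1$ is an explicit quasiperiodic function of $\ln\eps$. Here $\sim$ means that the quotient lies between two positive constants. They point out that the exponent $3$ is not optimal. We know of no later improvement, and of no such estimate for totally real cubic fields or for $\ell\ge4$.

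In this paper we find the optimal exponent for every $\ell\ge3$. Heuristically it arises as follows. The dominant harmonic $S$ has length about $N=\eps^{-1/(2\ell)}$. Nonlinear terms contribute to it through decompositions $S=j_1+j_2$, with relative size about
\[
\mu N^4\,\frac{\ee^{-\rho(|j_1|+|j_2|-|S|)}}{|\nu_{j_1}\nu_{j_2}|},\qquad\nu_j=\frac{\sca j\omega}{\sqrt\eps},
\]
where $\rho$ is the width of analyticity. Only the vectors $j_i$ within distance about $\sqrt N$ of the segment $[0,S]$ matter, and we show that their divisors are at least about $N^{\ell/2}$. The effective small parameter is therefore $\mu N^{4-\ell}$.

We borrow from Sauzin \cite{Sau} (see also \cite{LMS}) the description of the whiskers by the Hamilton--Jacobi equation, and the linear equation for the difference of two solutions. Sectorial complex domains are standard in this subject \cite{Sau,BFGS}, and shrinking the domain at each of many steps is the device of Neishtadt \cite{Nei}. The main new ingredients are condition (D2) below and the weighted norm of Section~\ref{sect:weight}, which carries it to all orders in $\mu$.

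\subsection{Setup}

We study the Hamiltonian of \cite{DGG}, with any number $\ell\ge2$ of rotators:
\begin{equation}\label{eq:H}
H=\sca{\omega_\eps}I+\tfrac12\sca{\Lambda I}I+\tfrac12y^2+\cos x-1+\mu\cos x\,f(\varphi),\qquad\omega_\eps=\omega/\sqrt\eps,
\end{equation}
where $(x,y,\varphi,I)\in\T\times\R\times\T^\ell\times\R^\ell$. The matrix $\Lambda$ is symmetric, $\det\left(\begin{smallmatrix}\Lambda&\omega\\\omega^\top&0\end{smallmatrix}\right)\ne0$, and
\[
f(\varphi)=\bar f+\sum_{k\ne0}f_k\ee^{\ii\sca k\varphi},\qquad f_{-k}=\overline{f_k},\quad|f_k|=\tfrac12\ee^{-\rho|k|},\quad-1\le\bar f\le1 .
\]
As in \cite{DGG}, the norm is Euclidean and the phases are arbitrary. In the notation of that paper, $\bar f=\cos\sigma_0$.

We call $\omega$ \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(D1)] For every $\eta>0$ there is $\gamma>0$ such that $|\sca j\omega|\ge\gamma|j|^{1-\ell-\eta}$ for all $j\in\Z^\ell\setminus\{0\}$.
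\item[(D2)] There is $C$ such that, for every $\eta\in(0,1)$ and $T\ge T_0(\eta)$, the following holds. If $k,j\in\Z^\ell$ are linearly independent, $|k|,|j|\le T$ and $|\sca k\omega|\le T^{1-\ell+\eta}$, then
\[
|\sca j\omega|\cdot|j|\cdot\operatorname{dist}(j,\R k)^{\ell-2}\ge T^{-C\eta}.
\]
\end{itemize}
By Proposition~\ref{prop:adm}, every basis of a real number field of degree $\ell$ is admissible, and so is almost every vector. \emph{We assume throughout that $\omega$ is admissible.}

The manifold $\{x=y=0\}$ is invariant. On it, with $J=\sqrt\eps I$, we have $\eps H=\sca\omega J+\frac12\sca{\Lambda J}J+\mu\eps f$. The isoenergetic KAM theorem, with its analytic dependence on the parameter $\mu\eps$ (see \cite{Mos,DG96}), gives for small $\eps$ an invariant torus in $\{H=0\}$ with frequencies proportional to $\omega$. It is a graph $I=p(\varphi)=a+\nabla s(\varphi)$, analytic in $\varphi$ and $\mu$, with
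\begin{equation}\label{eq:torus}
|p(\varphi)|\le C|\mu|\sqrt\eps\qquad\text{for }|\operatorname{Im}\varphi|\le\rho_0,\quad\mu\in\mathbb C,\ |\mu|\le3,
\end{equation}
for some fixed $\rho_0>0$. If $\bar f=0$, the first-order equations for energy and frequency give $a=O(\mu^2)$ as $\mu\to0$. We use no other property of the torus.

The upper separatrix of the pendulum is $x_0(u)=4\arctan\ee^u$, $y_0(u)=2/\cosh u$. The corresponding branches of the whiskers meet the section $x=\pi$ along graphs $I=I^{\ut,\st}(\varphi)$; see Section~\ref{sect:compare}. The \emph{splitting function} is
\[
\M=I^\ut-I^\st .
\]
As in \cite{Sau}, we measure it in the original coordinates, whereas \cite{DGG} uses flow-box coordinates (see the remark in Section~\ref{sect:proofs}). The \emph{Melnikov function} is $M=M(\,\cdot\,;\eps)=\nabla L$, where
\[
L(\varphi)=\sum_{k\ne0}L_k\ee^{\ii\sca k\varphi},\qquad
L_k=2f_k\int_{-\infty}^\infty\frac{\ee^{\ii\nu_kt}}{\cosh^2t}\,dt=\frac{2\pi\nu_kf_k}{\sinh(\pi\nu_k/2)},\qquad\nu_k=\sca k{\omega_\eps}.
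\]
We put
\[
\beta_k=\rho|k|+\tfrac\pi2|\nu_k|,\qquad\beta_*=\beta_*(\eps)=\min_{k\ne0}\beta_k .
\]
Maxima of $|\M|$ and $|M|$ are taken over $\T^\ell$.

\subsection{Main results}

In the following statements $\mu$ is real, $\eps$ is small enough, and $c>0$ does not depend on $\eps$ or $\mu$.

\begin{theorem}[main result]\label{thm:main}
Let $\ell\ge3$ and $r>1/(2\ell)$. For $|\mu|\le\eps^r$,
\begin{equation}\label{eq:main}
\max|\M-\mu M|\le\eps^c\,|\mu|\max|M| .
\end{equation}
If the components of $\omega$ form a basis of a real number field, then $\max|\M|\sim|\mu|\,\eps^{-1/\ell}\ee^{-\beta_*}$. In particular, for cubic vectors of complex type the estimate \eqref{eq:DGG} holds for every $r>1/6$.
\end{theorem}

The mean value $\bar f$ changes the Lyapunov exponent of the pendulum to $\lambda=(1+\mu\bar f)^{1/2}$. Taking this into account enlarges the range when $\ell\ge4$.

\begin{theorem}\label{thm:mean}
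Let $\ell\ge2$ and $r>2/\ell-1/2$. For $|\mu|\le\min(1/2,\eps^r)$, the estimate \eqref{eq:main} holds with $M$ replaced by $\lambda^{-1}M(\,\cdot\,;\lambda^2\eps)$. In particular, for $\ell\ge5$ this is true for all $|\mu|\le1/2$.
\end{theorem}

Let $Q(\eps,\mu)=\max|\M|/(|\mu|\max|M|)$ be the ratio of the true splitting to the predicted one.

\begin{theorem}[optimality]\label{thm:sharp}
\begin{itemize}
\item[\rm(a)] Let $\ell\ge3$, $\bar f<0$ and $0<r<1/(2\ell)$. Then $Q(\eps,\eps^r)\le\exp(-\eps^{-c})$.
\item[\rm(b)] Let $\ell=3$, $\bar f=0$ and $0<r<1/6$. Assume that $\Lambda$ is positive definite and that all $f_k$ are positive. For every small $\eps$ there is $\mu$ with $0<|\mu|\le\eps^r$ and $Q(\eps,\mu)\ge\eps^{-c}$.
\end{itemize}
\end{theorem}

Thus \eqref{eq:DGG} is false in general for $r<1/6$, and removing the mean value does not lower the threshold. Beyond the threshold, the exponent $\beta_*\approx\eps^{-1/6}$ is still correct to leading order for most $\mu$.

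\begin{theorem}\label{thm:most}
Let $\ell=3$, $\bar f=0$ and $\kappa>1/12$. Then $|\ln Q(\eps,\mu)|\le\eps^{-\kappa}$ for all $\mu\in[-1/2,1/2]$ outside a set, depending on $\eps$, of measure at most $\exp(-\eps^{-c})$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item We do not decide the endpoint $r=1/(2\ell)$, and we do not claim that the exponent $1/2$ obtained for $\ell=2$ is optimal. Transversality of homoclinic orbits is not studied here.
\item Schmidt's theorem is ineffective, and so is the smallness condition on $\eps$ for algebraic $\omega$ with $\ell\ge3$.
\item The proof uses in an essential way that the decay of $f_k$ is governed by the Euclidean norm.
\end{enumerate}

\noindent\textbf{\emph{Organization of the paper.}} Section~\ref{sect:arith} contains the arithmetic. In Section~\ref{sect:constr} we construct approximate whiskers and attach to each quasi-resonance a conserved quantity close to its Melnikov coefficient. In Section~\ref{sect:just} we pass to the true whiskers and prove Theorems~\ref{thm:main} and~\ref{thm:mean}. Section~\ref{sect:sharp} proves Theorems~\ref{thm:sharp} and~\ref{thm:most}.

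\section{Arithmetic properties of the frequencies}\label{sect:arith}

\subsection{Admissible vectors}

We use the following theorem of Schmidt \cite{Sch}. Let $1,\alpha_1,\dots,\alpha_d$ be real algebraic numbers, linearly independent over $\Q$, and let $\eta>0$. There is $c_\eta>0$ such that $\prod_i\operatorname{dist}(n\alpha_i,\Z)\ge c_\eta n^{-1-\eta}$ for all integers $n\ge1$.

\begin{proposition}\label{prop:adm}
If the components of $\omega$ form a basis of a real number field, then $\omega$ is admissible and {\rm(D1)} holds with $\eta=0$. Lebesgue almost every $\omega\in\R^\ell$ is admissible.
\end{proposition}

\begin{proof}
\emph{Number fields.} After scaling, the $\omega_i$ are algebraic integers. Let $\tau_1=\mathrm{id},\tau_2,\dots,\tau_\ell$ be the embeddings of the field. For $j\ne0$, the number $\sca j\omega$ has nonzero integer norm and conjugates $O(|j|)$. This gives (D1) with $\eta=0$.

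Let $k,j$ be as in (D2), and put $\alpha=\sca k\omega$, $\alpha'=\sca j\omega$. Then $1\le|\mathrm{Nm}\,\alpha|\le CT^\eta$, $|\alpha|\ge cT^{1-\ell}$, and $|\tau_m\alpha|\ge cT^{1-\eta}$ for $m\ge2$. The number $\xi=(\mathrm{Nm}\,\alpha)\,\alpha'/\alpha$ is an irrational algebraic integer. Write $j=tk+w$ with $w\perp k$, and put
\[
z=t\,\mathrm{Nm}\,\alpha,\qquad X=T^{2\eta-1}|w|,\qquad Y=T^{2\eta-1}|j| .
\]
For $m\ge2$ we have $\tau_m\xi=z+O(X)$ and $\tau_m\xi=O(Y)$. Hence $z=O(Y)$.

Fix algebraic integers $e_1,\dots,e_{\ell-1}$ forming a basis of the subspace of trace zero. The integers $n_i=\mathrm{Tr}(e_i\xi)$ do not all vanish, because $\xi\notin\Q$; say $n_1\ne0$. Now
\[
n_i=\sum_m\tau_me_i\,(\tau_m\xi-z)=e_i(\xi-z)+O(X),\qquad\mathrm{Tr}\,\xi=\xi-z+O(Y).
\]
So $n_1e_i/e_1$ is within $O(X)$ of an integer for $2\le i<\ell$, and $n_1/e_1$ is within $O(Y)$ of an integer. The numbers $1,e_2/e_1,\dots,e_{\ell-1}/e_1,1/e_1$ are linearly independent over $\Q$. Schmidt's theorem gives $X^{\ell-2}Y\ge c_\eta|n_1|^{-1-\eta}$. Finally $|n_1|\le C(|\xi|+Y)\le CT^{\ell-1+2\eta}|\alpha'|$, since $|\alpha'|\ge cT^{1-\ell}$. Substituting gives (D2).

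\emph{Almost every vector.} Condition (D1) is classical. For (D2), we first show that there are $O(TJP^{\ell-1})$ pairs with $|k|\le T$, $|j|\le J$ and $0<|k\wedge j|\le P$. Suppose that $k_1$ is a largest coordinate of $k$ in modulus. Choose $k_1,j_1$, in $O(TJ)$ ways, and let $g=\gcd(k_1,j_1)$. The minors $k_1j_i-j_1k_i$ are multiples of $g$, not all zero, so each takes $O(P/g)$ values. Each value determines $k_i$ modulo $k_1/g$, which leaves $O(g)$ choices of $(k_i,j_i)$. This proves the count.

Let $T,J,P$ be powers of $2$, with $J/2<|j|\le J$ and $P/2<|k\wedge j|\le P$. Then $\operatorname{dist}(j,\R k)\ge P/(2T)$. In a fixed ball, the vectors $\omega$ for which this pair violates (D2) with $C=2$ have measure
\[
O\big(T^{1-\ell+\eta}\cdot T^{-2\eta}J^{-1}(T/P)^{\ell-2}\cdot P^{-1}\big).
\]
The sum over all pairs and all $J,P$ is $O(T^{-\eta}\ln^2T)$. The Borel--Cantelli lemma gives (D2) for dyadic $T$ and rational $\eta$. Increasing $C$ gives the general case.
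\end{proof}

\subsection{Quasi-resonances and the dominant harmonic}

We fix a small $\eta>0$ and put
\[
N=\eps^{-1/(2\ell)},\qquad R=N\ln N,\qquad K=N^{1+\eta},\qquad\A=\{k\in\Z^\ell:\ 0<|k|\le R/2,\ |\nu_k|\le K\}.
\]
Thus $\nu_k=N^\ell\sca k\omega$. We always take $N\ge N_0(\eta)$. The constants $C,c>0$ do not depend on $\eta$, $N$ or $\mu$. We write $X\lesssim Y$ for $X\le N^{C\eta}Y$, and $o(1)$ refers to $N\to\infty$.

By (D1), the numbers $\nu_j$ with $|j|\le2R$ are $N^{1-o(1)}$-separated. Also $|k|\gtrsim N$ for $k\in\A$, and $\#\A\lesssim1$.

\begin{lemma}\label{lm:melnikov}
We have $\beta_*\le CN$. A vector $S$ with $\beta_S=\beta_*$ is primitive, belongs to $\A$, and satisfies $N^{1-o(1)}\le|S|,|\nu_S|\le CN$. Moreover,
\[
\sum_{k\notin\A}|k||L_k|\le\ee^{-cR},\qquad\sum_k|L_k|=N^{1+o(1)}\ee^{-\beta_*},
\]
and both $\max|M|$ and $\sum_k|k||L_k|$ are $N^{2+o(1)}\ee^{-\beta_*}$. If {\rm(D1)} holds with $\eta=0$, the factors $N^{o(1)}$ can be replaced by constants.
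\end{lemma}

\begin{proof}
Minkowski's theorem gives $\beta_*\le CN$. The lower bounds for $|S|$ and $|\nu_S|$ then follow from (D1), and $S$ is primitive because $\beta_k$ is homogeneous in $k$. Since $|L_k|\sim(1+|\nu_k|)\ee^{-\beta_k}$, we have $\sum_{\beta_k>B}|k||L_k|\le C\ee^{-B/2}$ for every $B$. By separation, only $N^{o(1)}$ vectors have $\beta_k\le C'N$, and only boundedly many if (D1) holds with $\eta=0$. Finally $\max|M|\ge|S||L_S|$.
\end{proof}

\subsection{A norm adapted to a quasi-resonance}\label{sect:weight}

Fix a primitive vector $k\in\A$. Let $j_\perp$ be the component of $j$ orthogonal to $k$, and let $d(j)=|j_\perp|$. Condition (D2), with $T=4R$ and $2\eta$ in place of $\eta$, gives
\begin{equation}\label{eq:tube}
|\nu_j|\gtrsim N^{\ell-1}d(j)^{2-\ell}\qquad\text{for }j\notin\Z k,\ |j|\le4R .
\end{equation}
For $|j|\le2R$ we define $\psi=\min(\psi_1,\psi_2)$, where
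\[
\psi_1(j)=\rho|j|-\frac{\rho\,d(j)^2}{16R},\qquad\psi_2(j)=\frac\rho2(|j|+|k|).
\]
We have $\psi_1(j)\ge\frac78\rho|j|$, so $\frac\rho2|j|\le\psi(j)\le\rho|j|$. On the nonzero multiples of $k$ we have $\psi=\psi_2\ge\rho|k|$. Put $\bar\nu_j=|\nu_j|$ for $j\ne0$, and $\bar\nu_0=N^\ell$. By (D1) and separation,
\begin{equation}\label{eq:sums}
\sum_j\frac{\ee^{-\rho|j|/4}}{\bar\nu_j}\le CN^{-\ell},\qquad\sum_{|j|\le2R}\frac1{\bar\nu_j}\lesssim N^{-1}.
\end{equation}

\begin{lemma}\label{lm:key}
Let all vectors range over the ball of radius $2R$. The function $\psi$ is subadditive, and
\[
\Sigma(j):=\sum_{j_1+j_2=j}\frac{\ee^{\psi(j)-\psi(j_1)-\psi(j_2)}}{\bar\nu_{j_1}\bar\nu_{j_2}}\lesssim N^{-\ell},\qquad\Sigma(0)\le CN^{-2\ell}.
\]
\end{lemma}

\begin{proof}
The bound for $\Sigma(0)$ follows from \eqref{eq:sums}. Put $\mathcal E=\psi(j_1)+\psi(j_2)-\psi(j)$. If $j_1=0$ or $j_2=0$, then $\mathcal E=0$ and the term is at most $N^{-\ell}$.

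Suppose that $\psi(j_1)=\psi_2(j_1)$. Then $\psi(j)\le\psi(j_1)+\frac\rho2|j_2|$, so $\mathcal E\ge\min(\frac38\rho|j_2|,\frac\rho2|k|)$. By \eqref{eq:sums} and $|k|\gtrsim N$, these terms contribute at most $CN^{-\ell}$. The same holds with $j_1$ and $j_2$ exchanged.

In the remaining terms, $j_i\notin\Z k$ and $\psi(j_i)=\psi_1(j_i)$ for $i=1,2$. Put $d_i=d(j_i)$ and $P=\sca{j_{1\perp}}{j_{2\perp}}\le d_1d_2$. The Cauchy--Schwarz inequality in the plane gives $|j_1||j_2|-\sca{j_1}{j_2}\ge d_1d_2-P$. Hence
\begin{equation}\label{eq:excess}
|j_1|+|j_2|-|j|=\frac{2(|j_1||j_2|-\sca{j_1}{j_2})}{|j_1|+|j_2|+|j|}\ge\frac{d_1d_2-P}{3R},
\end{equation}
and therefore
\[
\mathcal E\ge\rho\,\frac{d_1d_2-P}{3R}+\frac{\rho P}{8R}\ge\frac{\rho\,d_1d_2}{8R}.
\]
This completes the proof of subadditivity. Let $a_j=N^{\ell-1}d(j)^{2-\ell}/|\nu_j|$, so that $a_j\lesssim1$ by \eqref{eq:tube}. The term under consideration is at most
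\[
\ee^{-\rho d_1d_2/(8R)}(d_1d_2)^{\ell-2}N^{2-2\ell}a_{j_1}a_{j_2}\lesssim N^{-\ell}a_{j_1}a_{j_2}.
\]

It remains to show that $\sum_{j\notin\Z k}a_j\lesssim1$. Since $1/R\le d(j)\le2R$, it suffices to treat one dyadic shell $h/2<d(j)\le h$. Put $g=N^{\ell-1}h^{2-\ell}$. By \eqref{eq:tube}, two vectors of the shell that are distinct modulo $\Z k$ satisfy $|\nu_j-\nu_{j'}|\gtrsim g$. Each class modulo $\Z k$ has $\lesssim1$ elements in the ball. So any interval of length $g$ contains $\lesssim1$ of the values $\nu_j$, and all of them satisfy $|\nu_j|\gtrsim g$. Thus $\sum g/|\nu_j|\lesssim\ln N\lesssim1$.
\end{proof}

For $F=\sum_{|j|\le2R}F_j(u)\ee^{\ii\sca j\varphi}$ and $U\subset\mathbb C$, define
\[
\|F\|_U=\max_j\ \bar\nu_j\,\ee^{\psi(j)}\sup_U|F_j| .
\]
By \eqref{eq:sums},
\begin{equation}\label{eq:norm1}
\sum_j|F_j|\le CN^{-\ell}\|F\|,\qquad\sum_{|j|>R/2}|F_j|\le\ee^{-cR}\|F\|,\qquad\sum_j\ee^{\psi(j)}|F_j|\lesssim N^{-1}\|F\|.
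\end{equation}
By Lemma~\ref{lm:key}, for $|j|\le2R$,
\begin{equation}\label{eq:norm2}
\ee^{\psi(j)}|(FG)_j|\lesssim N^{-\ell}\|F\|\|G\|,\qquad|(FG)_0|\le CN^{-2\ell}\|F\|\|G\|.
\end{equation}
In particular, \emph{multiplying $F$ by $G$, truncating, and applying an operator that gains a factor $C/(1+|\nu_j|)$ on the $j$-th coefficient produces a function of norm $\lesssim N^{-\ell}\|F\|\|G\|$}. We call this the \emph{product estimate}.

\section{Construction of the asymptotic estimate}\label{sect:constr}

In this section, and in Sections~\ref{sect:compare} and~\ref{sect:fourier}, we assume
\[
\bar f=0,\qquad|\mu|\le\mu_1\le3\min(1,N^{\ell-3}),\qquad\text{and we put}\quad\vartheta=\mu_1N^{4-\ell}.
\]
In this section $\mu$ may be complex. Let $\Pi$ be the projection onto the harmonics $|j|\le R$. The functions built in Sections~\ref{sect:torus} and~\ref{sect:whiskers} do not depend on the vector $k$ defining the norm, and the estimates hold for every choice of it.

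\subsection{The invariant torus}\label{sect:torus}

\begin{lemma}\label{lm:torus}
There is $\wt p=\Pi\wt p$, with mean value $a$, analytic in $\mu$ and real for real $\mu$, such that $\|\wt p\|\le CR|\mu|$ and $\max_{\T^\ell}|p-\wt p|\le|\mu|\ee^{-cR}$.
\end{lemma}

\begin{proof}
Consider the map $v\mapsto v'$ on vector trigonometric polynomials given by
\[
v'_j=-\frac j{\nu_j}\Big(\mu f+\sca{\Lambda a}v+\tfrac12\sca{\Lambda v}v\Big)_j,\qquad0<|j|\le R .
\]
Since $|j/\nu_j|\lesssim1$, it is a contraction of the ball $\sum|v_j|\le C|\mu|N^{-\ell}$ for a large $C$. The energy is constant on the torus, so by \eqref{eq:torus} the polynomial $\Pi\nabla s$ lies in this ball and is fixed up to an error $|\mu|\ee^{-cR}$. Hence it is that close to the fixed point $v$, after decreasing $c$.

We have $\|a\|\le C|\mu|$ and $R^2N^{-\ell}|\mu|\lesssim N^{-1}$. By \eqref{eq:norm2}, the map also preserves a ball $\|v\|\le CR|\mu|$. Iterating from $0$ shows that the fixed point lies in it. Take $\wt p=a+v$.
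\end{proof}

\subsection{The whiskers, order by order}\label{sect:whiskers}

Put $b(u)=\cosh^2u$ and $D=\partial_u+\sca{\omega_\eps}\nabla$, where $\nabla=\partial_\varphi$. The graph
\begin{equation}\label{eq:graph}
x=x_0(u),\qquad y=y_0(u)+\partial_uW/y_0(u),\qquad I=p(\varphi)+\nabla W
\end{equation}
lies in the energy level of the torus if and only if $W(u,\varphi)$ solves
\begin{equation}\label{eq:HJ}
DW+\sca{\Lambda p}{\nabla W}+\tfrac12\sca{\Lambda\nabla W}{\nabla W}+\tfrac b8(\partial_uW)^2=2\mu f/b .
\end{equation}

With a large constant $C_1\ge1$, chosen below, we define
\begin{equation}\label{eq:delta}
\delta=\max\big\{K^{-1},\,N^{C_1\eta}(\mu_1N^{2-\ell})^{1/2}\big\},\qquad q=N^{C_1\eta}\mu_1N^{2-\ell}\delta^{-2}.
\end{equation}
Then
\begin{equation}\label{eq:sizes}
q\le N^{-\eta},\qquad q\lesssim\vartheta,\qquad\delta\lesssim N^{-1/2},\qquad K\delta\le1+N^{C\eta}\sqrt\vartheta .
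\end{equation}
For $0\le n\le R+2$ we use the sectors and squares
\[
U^\ut_n=\{u:\ \operatorname{Re}u+|\operatorname{Im}u|\le\tfrac\pi2-\delta-n/K\},\qquad U^\st_n=-U^\ut_n,\qquad U_n=U_n^\ut\cap U_n^\st .
\]
Note that $\delta+n/K\to0$ uniformly in this range. Right inverses of $D$ are given by
\[
(\G^\ut F)_j(u)=\int_{-\infty}^0\ee^{\ii\nu_jt}F_j(u+t)\,dt,\qquad(\G^\st F)_j(u)=-\int_0^\infty\ee^{\ii\nu_jt}F_j(u+t)\,dt .
\]

\begin{lemma}\label{lm:G}
On $U_0^\ut$ we have $|b|^{-1}\le C\delta^{-2}$. For analytic $F_j$,
\[
\sup_{U^\ut_n}|b\,(\G^\ut F)_j|\le\frac C{1+|\nu_j|}\sup_{U^\ut_n}|bF_j|,\qquad\sup_{U^\ut_{n+1}}|b\,\partial_uF_j|\le CK\sup_{U^\ut_n}|bF_j| .
\]
The same holds with $\st$ in place of $\ut$.
\end{lemma}

\begin{proof}
Let $z(u)=\min(1,|u-\ii\pi/2|,|u+\ii\pi/2|)$. On $U^\ut_0$ we have $|\cosh u|\sim z(u)\ee^{-\operatorname{Re}u}$ and $z(u)\ge\delta/\sqrt2$. This gives the first claim. It also gives the last one, by Cauchy's inequality on discs of radius $1/(2K)$.

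For the integral, rotate the ray of integration by $\pi/8$ to the side where $\ee^{\ii\nu_jt}$ decays. The point $u+t$ stays in $U_n^\ut$. The angle between $t$ and either of $u\pm\ii\pi/2$ is at most $7\pi/8$, so $z(u+t)\ge cz(u)$. Hence $|\ee^{\ii\nu_jt}b(u)/b(u+t)|\le C\ee^{-c(1+|\nu_j|)|t|}$.
\end{proof}

For each of the two whiskers we solve the truncated equation by successive orders, counting $\wt p$ as a term of order one. We set $W_1=2\mu\,\G\Pi(f/b)$ and
\begin{equation}\label{eq:rec}
W_n=-\G\Pi\Big[\sca{\Lambda\wt p}{\nabla W_{n-1}}+\sum_{n_1+n_2=n}\Big(\tfrac12\sca{\Lambda\nabla W_{n_1}}{\nabla W_{n_2}}+\tfrac b8\,\partial_uW_{n_1}\partial_uW_{n_2}\Big)\Big].
\end{equation}

\begin{lemma}\label{lm:W}
If $C_1$ is large enough, then $\|bW^{\ut,\st}_n\|_{U^{\ut,\st}_n}\le C|\mu|q^{n-1}$ for $1\le n\le R$.
\end{lemma}

\begin{proof}
Call this norm $w_n$. Since $\psi(j)\le\rho|j|$, we have $w_1\le C|\mu|$. Each derivative in \eqref{eq:rec} costs at most $CK$. Lemmas~\ref{lm:torus} and~\ref{lm:G} and the product estimate give
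\[
w_n\le\Gamma\Big(|\mu|w_{n-1}+\sum_{n_1+n_2=n}w_{n_1}w_{n_2}\Big),\qquad\Gamma\lesssim N^{2-\ell}\delta^{-2},
\]
where the implied constant depends neither on $n$ nor on $C_1$. Comparison with the Catalan numbers gives $w_n\le C|\mu|(C\Gamma|\mu|)^{n-1}$.
\end{proof}

Let $\Delta_n$ be $W_n^\ut-W_n^\st$ minus its mean value at $u=0$. In particular $\Delta_1=\mu\,\Pi L(\varphi-\omega_\eps u)$. Put
\[
A_n=\tfrac b8\,\partial_u(W^\ut_n+W^\st_n),\qquad B_n=\tfrac12\Lambda\nabla(W_n^\ut+W_n^\st),
\]
with the extra term $\Lambda\wt p$ added to $B_1$. On $U_{n+1}$ we have
\begin{equation}\label{eq:AB}
\|\Delta_n\|\le C\delta^{-2}|\mu|q^{n-1},\qquad\|A_n\|\le CK|\mu|q^{n-1},\qquad\|B_n\|\le CK\delta^{-2}|\mu|q^{n-1}.
\end{equation}
Subtracting the two recursions, we see that the formal sums $\Delta=\sum\Delta_n$, $A=\sum A_n$ and $B=\sum B_n$ satisfy, order by order,
\begin{equation}\label{eq:X}
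\Pi X\Delta=0,\qquad X=D+A\partial_u+\sca B\nabla .
\end{equation}

\subsection{A conserved quantity for each quasi-resonance}

A tilde on $W$, $\Delta$ or $A$ denotes the sum of the orders $n\le R$. Put $m=\max_{\T^\ell}|\wt\Delta(0,\cdot)|$.

\begin{proposition}\label{prop:inv}
For each $k\in\A$ there is a number $\Lc_k$, analytic in $\mu$, such that
\[
|\Lc_k-\mu L_k|\lesssim|\mu|N\vartheta\,\ee^{K\delta-\beta_*},\qquad|\wt\Delta_k(0)-\Lc_k|\le N^{-1/2}m+|\mu|\ee^{-R}.
\]
Here $\wt\Delta_k$ is the $k$-th Fourier coefficient of $\wt\Delta$.
\end{proposition}

\begin{proof}
We use the norm attached to the primitive vector $k_0\in\A$ of which $k$ is a positive multiple. Note that $\psi(k)+\frac\pi2|\nu_k|\ge\beta_{k_0}\ge\beta_*$.

\emph{The adjoint equation.} Let $X^*\chi=D\chi+\partial_u(A\chi)+\nabla\cdot(B\chi)$. We solve $\Pi X^*\chi=0$ in the form $\chi=\ee^{\ii\nu_ku-\ii\sca k\varphi}Y$, with $Y=\sum_{n\ge0}Y_n$ and $Y_0=1$. If $\Pi_k$ denotes the projection onto the harmonics $|j-k|\le R$, we need
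\begin{equation}\label{eq:Y}
DY_n=-\Pi_k\sum_{i=1}^n\big[(\partial_u+\ii\nu_k)(A_iY_{n-i})+(\nabla-\ii k)\cdot(B_iY_{n-i})\big].
\end{equation}
We solve this on $U_{n+2}$ by integrating along segments. We start from the top vertex if $\nu_j>0$, from the bottom vertex if $\nu_j<0$, and from $0$ if $j=0$. A segment from the top or bottom vertex has slope at least $1$ in modulus. So this inverse of $D$ gains a factor $C/(1+|\nu_j|)$ on the $j$-th coefficient.

Both differential operators in \eqref{eq:Y} cost at most $CK$. Consider first the term $i=n$. Its nonzero harmonics contribute $\lesssim\|A_n\|+\|B_n\|$ to $\|Y_n\|$, because $K/|\nu_j|\lesssim1$. The mean value of $B_n$ is $\Lambda a$ for $n=1$ and zero otherwise, so the zero harmonic contributes at most $CK^2|\mu|q^{n-1}$. Since $\delta^2\lesssim N^{-1}$, the whole term is $\lesssim N\delta^{-2}|\mu|q^{n-1}$. By \eqref{eq:AB} and the product estimate, a term with $i<n$ contributes at most $q^i\|Y_{n-i}\|$ if $C_1$ is large enough. This fixes $C_1$. By induction, uniformly in $n$,
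\begin{equation}\label{eq:Ybound}
\|Y_n\|_{U_{n+2}}\lesssim N\delta^{-2}|\mu|(2q)^{n-1},\qquad1\le n\le R .
\end{equation}

\emph{The conserved quantity.} Integration by parts gives, order by order,
\[
\frac d{du}\int_{\T^\ell}(1+A)\Delta\chi\,d\varphi=\int_{\T^\ell}(\chi\,X\Delta+\Delta\,X^*\chi)\,d\varphi=0,
\]
because $\Delta=\Pi\Delta$ and $\chi=\Pi\chi$. Therefore the term $c_n$ of order $n$ in
\begin{equation}\label{eq:cn}
\ee^{\ii\nu_ku}\big((1+A)Y\Delta\big)_k(u)
\end{equation}
is constant on $U_{n+1}$. We have $c_1=\mu L_k$, and we define $\Lc_k=\sum_{n\le R}c_n$.

For $n\ge2$, evaluate $c_n$ at the vertex of $U_{n+1}$ where $|\ee^{\ii\nu_ku}|\le\ee^{-\pi|\nu_k|/2+K\delta+n+1}$. There are three kinds of terms of order $n$. After multiplication by $\ee^{\psi(k)}$, their $k$-th coefficients are bounded as follows.
\begin{itemize}
\item The term $\Delta_n$ is $\lesssim N^{-1}\delta^{-2}|\mu|q^{n-1}\lesssim N|\mu|q^{n-1}$.
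\item By \eqref{eq:norm2}, each term $\Delta_iY_{n-i}$ or $\Delta_iA_{n-i}$ is $\lesssim N^{1-\ell}\delta^{-4}|\mu|^2(2q)^{n-2}\lesssim N|\mu|q(2q)^{n-2}$.
\item By the last inequality of \eqref{eq:norm1}, $\sum_j\ee^{\psi(j)}|(A_i)_j|\lesssim q^{i-1}$. By subadditivity of $\psi$ and the previous bound, each triple product (for $n\ge3$) is $\lesssim N|\mu|q(2q)^{n-3}$.
\end{itemize}
There are at most $Cn^2$ terms of order $n$. Summing over $n$ and using \eqref{eq:sizes} gives the first estimate.

Finally, evaluate at $u=0$. Put $\wt Y=\sum_{n\le R}Y_n$. The number $\Lc_k$ differs from $((1+\wt A)\wt Y\wt\Delta)_k(0)$ by terms of order greater than $R$, whose sum is at most $|\mu|N^C(2q)^{R-3}\le|\mu|\ee^{-R}$. By \eqref{eq:norm1}, \eqref{eq:AB} and \eqref{eq:Ybound},
\[
\max_{\T^\ell}|(1+\wt A)\wt Y-1|\lesssim N^{1-\ell}\delta^{-2}|\mu|\le N^{-1}.
\]
This gives the second estimate.
\end{proof}

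\section{Justification of the estimate for the true whiskers}\label{sect:just}

\subsection{Comparison on the real domain}\label{sect:compare}

Now $\mu$ is real. We first recall why the whiskers exist uniformly in $\eps$. By (D1), there is an analytic solution $F$ of $\sca\omega{\nabla F}=f$. The translation of $(y,I)$ by $-\mu\sqrt\eps\,d(\cos x\,F)$ is symplectic and preserves $\{x=y=0\}$. It transforms $H$ into $H|_{\mu=0}+O(\mu\sqrt\eps)$, in every $C^n$ norm on compact sets. The time-one map of $H|_{\mu=0}$ depends on $\eps$ only through a rotation of $\T^\ell$. Hence the perturbation theory of normally hyperbolic manifolds and their strong fibres \cite{Fen} applies with uniform constants.

The unstable whisker is the union of the unstable fibres over the torus. It is Lagrangian and $O(\mu\sqrt\eps)$-close, in $C^n$, to the unperturbed one. It is therefore a graph \eqref{eq:graph} over $u\le1$, given by a solution $W^\ut$ of \eqref{eq:HJ} that vanishes to second order at $x=0$. This function and its derivatives of order at most two are $O(|\mu|\sqrt\eps\,\ee^{2u})$. Symmetric statements hold for $W^\st$ on $u\ge-1$.

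Let $\Delta^*$ be $W^\ut-W^\st$ minus its mean value at $u=0$. Then $\M=\nabla\Delta^*(0,\cdot)$.

\begin{lemma}\label{lm:compare}
On $[-1,1]\times\T^\ell$ we have $\|\Delta^*-\wt\Delta\|_{C^1}\le|\mu|\ee^{-cR}$.
\end{lemma}

\begin{proof}
Substitute the real function $\wt W^\ut$ into \eqref{eq:HJ}. The error has four sources: $p-\wt p$, the function $f-\Pi f$, the harmonics $|j|>R$ of the quadratic terms, and the orders $n>R$. By Lemmas~\ref{lm:torus} and~\ref{lm:W} and by \eqref{eq:norm1}, it is at most $|\mu|\ee^{-cR}/b(u)$ for real $u\le1$.

Hence the derivative of $Z=W^\ut-\wt W^\ut$ along the real vector field
\[
D+\tfrac b8\,\partial_u(W^\ut+\wt W^\ut)\,\partial_u+\big\langle\Lambda\big(p+\tfrac12\nabla(W^\ut+\wt W^\ut)\big),\nabla\big\rangle
\]
satisfies the same bound. The $u$-component of this field is $1+O(KN^{-\ell})\ge1/2$, and $Z\to0$ as $u\to-\infty$. Integrating along its orbits gives $|Z|\le C|\mu|\ee^{-cR}$. On $[-1,1]\times\T^\ell$ the $C^2$ norm of $Z$ is at most $|\mu|N^C$, so interpolation gives the $C^1$ bound. The stable whisker is treated in the same way.
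\end{proof}

\subsection{The harmonics of the splitting}\label{sect:fourier}

We need a standard inequality. Let $g$ be analytic on $|z|\le1$, with $|g|\le G$ there and $|g|\le g_0\le G$ on $[-1/2,1/2]$. Then
\begin{equation}\label{eq:two}
|g'(0)|\le Cg_0\big(1+\ln(G/g_0)\big).
\end{equation}
Indeed, the two-constants theorem gives $|g(z)|\le g_0(G/g_0)^{C|\operatorname{Im}z|}$ for $|z|\le1/4$. Cauchy's inequality with radius $\frac14(1+\ln(G/g_0))^{-1}$ then gives \eqref{eq:two}.

\begin{proposition}\label{prop:final}
For real $|\mu|\le\mu_1$,
\begin{gather}
\max|\M-\mu M|\le|\mu|N^2\ee^{-\beta_*}\Big(N^{C\eta}\vartheta\exp\big(N^{C\eta}\sqrt\vartheta\big)+N^{-\eta/3}\Big),\label{eq:final}\\
|\Lc_S|\lesssim N^{-1}\max|\M|+|\mu|\ee^{-cR}.\label{eq:lower}
\end{gather}
\end{proposition}

\begin{proof}
Put $m'=m+|\mu|\ee^{-cR}$, with $c$ small. Subtracting the two equations \eqref{eq:HJ} gives
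\begin{equation}\label{eq:true}
\big(D+A^*\partial_u+\sca{B^*}\nabla\big)\Delta^*=0\qquad\text{on }[-1,1]\times\T^\ell,
\end{equation}
with real coefficients $A^*,B^*=O(\sqrt\eps)$. So $\max_{\T^\ell}|\Delta^*(u,\cdot)|$ does not depend on $u$. By Lemma~\ref{lm:compare}, $|\wt\Delta|\le Cm'$ on $[-1,1]\times\T^\ell$.

For real $\varphi$, the function $\wt\Delta(\cdot,\varphi)$ is analytic and bounded by $|\mu|N^C$ on $|u|\le1$. Thus \eqref{eq:two} gives $|\partial_u\wt\Delta(0,\cdot)|\le CRm'$. Bernstein's inequality for trigonometric polynomials gives $|\nabla\wt\Delta(0,\cdot)|\le CRm$. By \eqref{eq:true} and Lemma~\ref{lm:compare},
\[
|\sca{\omega_\eps}{\nabla\wt\Delta(0,\cdot)}|\le CRm' .
\]
The $\nu_j$ with $|j|\le R$ are $N^{1-\eta/10}$-separated. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{|\nu_j|>K}|\wt\Delta_j(0)|\le CRm'\Big(\sum_{|j|\le R,\ |\nu_j|>K}\nu_j^{-2}\Big)^{1/2}\le\frac{CRm'}{(KN^{1-\eta/10})^{1/2}}=Cm'N^{-9\eta/20}\ln N .
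\]
The harmonics $|j|>R/2$ are controlled by \eqref{eq:norm1}, and the zero harmonic vanishes. Therefore
\begin{equation}\label{eq:off}
\sum_{j\notin\A}|\wt\Delta_j(0)|\le N^{-2\eta/5}m' .
\end{equation}

Let $E=\sum_{0<|j|\le R}|\wt\Delta_j(0)-\mu L_j|$. Proposition~\ref{prop:inv}, Lemma~\ref{lm:melnikov}, \eqref{eq:off} and $\#\A\lesssim1$ give
\[
E\le N^{1+C\eta}|\mu|\vartheta\,\ee^{K\delta-\beta_*}+2N^{-2\eta/5}m+|\mu|\ee^{-cR},\qquad m\le E+|\mu|N^{1+o(1)}\ee^{-\beta_*}.
\]
Insert the second inequality into the first and absorb $E$. Since $\max|\M-\mu M|\le RE+|\mu|\ee^{-cR}$ and $\beta_*=o(R)$, we obtain \eqref{eq:final} from \eqref{eq:sizes}.

For $k\in\A$, Lemma~\ref{lm:compare} gives $|\wt\Delta_k(0)|\le|k|^{-1}(\max|\M|+|\mu|\ee^{-cR})$. By \eqref{eq:off}, $m$ is bounded by the right-hand side of \eqref{eq:lower}. Finally, Proposition~\ref{prop:inv} gives $|\Lc_S|\le2m+|\mu|\ee^{-R}$.
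\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:mean}}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Divide $y$ and $I$ by $\lambda$, and $H$ by $\lambda^2$. Up to a constant and a change of time, we get the Hamiltonian \eqref{eq:H} with data
\begin{equation}\label{eq:scale}
\eps'=\lambda^2\eps,\qquad\mu'=\mu/\lambda^2,\qquad f-\bar f .
\end{equation}
The torus still satisfies the bound in \eqref{eq:torus}, and the splitting function is divided by $\lambda$. Apply Proposition~\ref{prop:final} to this system with $\mu_1=\min(1,2\eps^r)$. Then $\vartheta\le CN^{-(2\ell r+\ell-4)}$, and $2\ell r+\ell-4>0$. For $\eta$ small, the bracket in \eqref{eq:final} is bounded by a negative power of $N$. Lemma~\ref{lm:melnikov} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\ell\ge3$ we have $1/(2\ell)\ge2/\ell-1/2$, so Theorem~\ref{thm:mean} applies. For $k\in\A$, replacing $\eps$ by $\lambda^2\eps$ multiplies $L_k$ by $1+O(|\mu|K)$. For $\eta$ small, $|\mu|K$ is bounded by a negative power of $N$. The other harmonics are negligible for both values of the parameter. So Lemma~\ref{lm:melnikov} gives \eqref{eq:main}. With Proposition~\ref{prop:adm}, it also gives the estimate for number fields.

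For complex cubic vectors, $C_0h_1(\eps)\eps^{-1/6}$ is defined in \cite[\S3]{DGG} as the minimum of the numbers $\beta_k$, with $|k|$ replaced by its asymptotic expression along the resonant sequence containing $k$. Only finitely many sequences are involved. By \cite[Proposition~7]{DGG}, the replacement changes $|k|$ by $O(|k|^{-2})$. Thus $\beta_*=C_0h_1(\eps)\eps^{-1/6}+o(1)$, and \eqref{eq:DGG} follows.
\end{proof}

\noindent\textbf{Remark.} For number fields, in the range of Theorem~\ref{thm:main}, the proof gives $m\sim|\mu|N\ee^{-\beta_*}$. Then \eqref{eq:two} yields $|\partial_u\Delta^*(0,\cdot)|\le C|\mu|N^2\ee^{-\beta_*}$. So the full distance between the whiskers, including its $y$-component, is comparable to $\max|\M|$. Its order of magnitude is therefore the same in any uniformly bi-Lipschitz coordinates.

\section{Optimality of the exponent}\label{sect:sharp}

\subsection{The effect of the mean value}

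\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Here $\mu=\eps^r$, $1-\lambda\sim\mu$, and $\mu N$ is a positive power of $N$. Let $S'$ be dominant for the parameter $\lambda^2\eps$. By Lemma~\ref{lm:melnikov},
\[
\beta_*(\lambda^2\eps)=\beta_{S'}(\eps)+\tfrac\pi2(1-\lambda)|\nu_{S'}(\lambda^2\eps)|\ge\beta_*(\eps)+\mu N^{1-o(1)}.
\]
Apply \eqref{eq:final} to the system \eqref{eq:scale} with $\mu_1=\mu'$. Since $\ell\ge3$, we have $\vartheta\le C\mu N$. Therefore
\[
Q\le N^C\exp\big(N^{C\eta}\sqrt{\mu N}-\mu N^{1-o(1)}\big).
\]
For $\eta$ small, this is the claim.
\end{proof}

\subsection{Three frequencies and zero mean value}

From now on $\ell=3$ and $\bar f=0$. Choose $S$ with $\nu:=\nu_S>0$, and put
\[
\Phi(\mu)=\Lc_S/(\mu L_S).
\]
This function is analytic on $|\mu|\le\mu_1$. Since $c_n=O(\mu^n)$, we have $\Phi(0)=1$. Proposition~\ref{prop:inv}, \eqref{eq:lower} and Lemma~\ref{lm:melnikov} give
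\begin{equation}\label{eq:Phi}
|\Phi(\mu)|\le N^C\ee^{K\delta}\quad\text{for complex }\mu,\qquad|\Phi(\mu)|\lesssim Q(\eps,\mu)+\ee^{-cR}\quad\text{for real }\mu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Take $\mu_1=3$, so that $\vartheta=3N$ and $K\delta\lesssim N^{1/2}=\eps^{-1/12}$. The upper bound for $Q$ follows from \eqref{eq:final}. For the lower bound we use Cartan's estimate \cite[Ch.~I, Theorem~11]{Lev}. It states that if $\Phi(0)=1$ and $\ln|\Phi|\le B$ on $|\mu|\le\ee$, then $\ln|\Phi|\ge-CB\ln(\ee/h)$ on $|\mu|\le1/2$, outside discs whose radii have sum at most $h<1$. Take $h=\exp(-N^\eta)$ with $\eta$ small, and use \eqref{eq:Phi}.
\end{proof}

For Theorem~\ref{thm:sharp}(b) we show that the second-order term is as large as our upper bounds allow. Write vectors as $j=t(j)S+j_\perp$, and put $d(j)=|j_\perp|$.

\begin{lemma}\label{lm:exists}
There is $j\in\Z^3$ with $1/4\le t(j)\le3/4$, $d(j)\le|S|^{1/2}$ and $|\nu_j|\lesssim N^{3/2}$.
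\end{lemma}

\begin{proof}
Let $Z=N^{C_2\eta}$, and consider the symmetric convex body
\[
\mathcal C=\{v\in\R^3:\ |t(v)|\le Z^{-1},\ d(v)\le|S|^{1/2}Z^{-1},\ |\nu_v|\le Z^2N^{3/2}\}.
\]
Its volume is at least $c(|S|/N)^{3/2}\gtrsim1$. A nonzero integer point $j\in\tau\mathcal C$, with $\tau\le1$, is not parallel to $S$. So (D2) gives $1\lesssim|\sca j\omega||j|d(j)\le C\tau^3$. Thus the first minimum of $\mathcal C$ is $\gtrsim1$. By Minkowski's second theorem, the last minimum is $\lesssim1$. Hence every translate of $N^{C\eta}\mathcal C$ contains an integer point, with $C$ independent of $C_2$. Take $C_2>C$ and translate by $S/2$.
\end{proof}

\begin{lemma}\label{lm:second}
Assume that $\Lambda$ is positive definite, all $f_k$ are positive, and $K\delta\le N^{1/20}$. Then $|\Phi'(0)|\gtrsim N$.
\end{lemma}

\begin{proof}
We have $\Phi'(0)=\hat c/L_S$, where $\hat c=\lim_{\mu\to0}c_2/\mu^2$. Since $a=O(\mu^2)$, we compute $\hat c$ by putting $\mu=1$ and replacing $\wt p$ by $-\sum_{0<|j|\le R}jf_j\nu_j^{-1}\ee^{\ii\sca j\varphi}$. The result is a linear combination of monomials $f_{j_1}f_{j_2}$ with $j_1+j_2=S$ and $0<|j_i|\le R$. The expression \eqref{eq:cn} is constant for arbitrary values of the $f_j$, so each monomial may be evaluated at its own point $u$.

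Put $e=|j_1|+|j_2|-|S|$. Evaluation at the top vertex of $U_3$ bounds a monomial by $N^C\ee^{K\delta-\rho e-\beta_*}$. So the pairs with $e>N^{1/10}$ contribute $O(\ee^{-\beta_*})$ in total.

Call the other pairs \emph{close}. For a close pair, $j_i\notin\Z S$, and \eqref{eq:excess} gives $d(j_i)\lesssim N^{11/20}$. By \eqref{eq:tube}, $|\nu_{j_i}|\ge N^{7/5}$. Since $\nu_{j_1}+\nu_{j_2}=\nu\le CN$, it follows that $\nu_{j_1}\nu_{j_2}<0$.

Evaluate a close pair at $u=0$. The terms of \eqref{eq:cn} containing $\Delta_1$ are $O(\ee^{-N^{7/5}})$. What remains is
\[
-\int_{-\infty}^0\ee^{\ii\nu u}P^\ut\,du-\int_0^\infty\ee^{\ii\nu u}P^\st\,du,
\]
where $P^{\ut,\st}$ is the part due to the ordered pair $(j_1,j_2)$ in the bracket of \eqref{eq:rec} for $n=2$. Move both paths to the line $\operatorname{Im}u=\pi/2-3/K$. This adds an integral of $\ee^{\ii\nu u}(P^\ut-P^\st)$ along the imaginary axis. Each term of $P^\ut-P^\st$ contains the coefficient of $\Delta_1$ at $j_1$ or $j_2$, or its derivative. So the added integral is at most $N^C\ee^{-\beta_*-3(N^{7/5}-\nu)/K}$, which is negligible.

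On the new paths, one integration by parts and Lemma~\ref{lm:G} (with $\delta=1/K$) give
\[
b\,(W_1)_{j}=\frac{2f_j}{\ii\nu_j}\big(1+O(K/|\nu_j|)\big),\qquad|b\,\partial_u(W_1)_j|\le\frac{CKf_j}{|\nu_j|}.
\]
Since $K/|\nu_{j_i}|\le N^{-1/3}$ and $|b|^{-1}\le CK^2$, we get
\[
P^{\ut,\st}=\frac{f_{j_1}f_{j_2}}{\nu_{j_1}\nu_{j_2}}\Big(\frac{2\sca{\Lambda j_1}{j_2}}{b^2}+O\Big(\frac{K^4N^{-1/3}}{|b|}\Big)\Big).
\]
The integral of $|b|^{-1}$ along the line is $O(K)$. By Lemma~\ref{lm:key},
\begin{equation}\label{eq:pairs}
\sum_{j_1+j_2=S}\frac{f_{j_1}f_{j_2}}{|\nu_{j_1}\nu_{j_2}|}\lesssim N^{-3}\ee^{-\rho|S|}.
\end{equation}
Using $\int\ee^{\ii\nu u}b^{-2}du=\pi\nu(\nu^2+4)/(6\sinh(\pi\nu/2))$, we conclude that
\begin{equation}\label{eq:c2}
\hat c=\frac{\pi\nu(\nu^2+4)}{3\sinh(\pi\nu/2)}\sum_{\text{close}}\frac{f_{j_1}f_{j_2}\sca{\Lambda j_1}{j_2}}{|\nu_{j_1}\nu_{j_2}|}+O\big(N^{5/3+C\eta}\ee^{-\beta_*}\big).
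\end{equation}

With $t=t(j_1)$, we have $\sca{\Lambda j_1}{j_2}=t(1-t)\sca{\Lambda S}S+O(R\,d(j_1))$. Also $2|S|\operatorname{dist}(t,[0,1])\le e$. So $\sca{\Lambda j_1}{j_2}\ge-N^{31/20+C\eta}$ for close pairs. By \eqref{eq:pairs}, the negative terms in \eqref{eq:c2} can be absorbed into the error.

Now take $j_1=j$ from Lemma~\ref{lm:exists}. This pair has $e\le4$, $\sca{\Lambda j_1}{j_2}\ge c|S|^2$ and $|\nu_{j_1}\nu_{j_2}|\lesssim N^3$. Its term in \eqref{eq:c2} is $\gtrsim N^2\ee^{-\beta_*}$. Hence $\hat c\gtrsim N^2\ee^{-\beta_*}$, while $|L_S|\le CN\ee^{-\beta_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
The statement becomes stronger as $r$ increases, so we may assume $0<1-6r\le1/20$. Take $\mu_1=2\eps^r$. Then $\vartheta=\mu_1N=2N^{1-6r}$ and $K\delta\lesssim\sqrt\vartheta$. For $\eta$ small, Lemma~\ref{lm:second} applies.

Let $Q_*$ be the larger of $1$ and the supremum of $Q(\eps,\mu)$ over $0<|\mu|\le\eps^r$. Apply \eqref{eq:two} to $g(z)=\Phi(\mu_1z)$, using \eqref{eq:Phi}. We get
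\[
\vartheta\lesssim\mu_1|\Phi'(0)|\lesssim Q_*\sqrt\vartheta .
\]
Thus $Q_*\gtrsim N^{(1-6r)/2}$, which proves the claim for $\eta$ small.
\end{proof}

\end{document}
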